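\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\met}{\mathscr R}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\eps}{\varepsilon}
\newcommand{\uphi}{\underline{\varphi}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[Prescribed scalar and mean curvature]{Spaces of metrics with prescribed scalar and mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact orientable 3-manifold carrying a metric of positive scalar curvature with mean-convex boundary. We show that the metrics whose scalar curvature and boundary mean curvature equal two given functions $f$ and $h$ form a contractible space, provided no two of the minima of $f$ on $X$ and of $h$ on the boundary components have opposite signs. For minimal or empty boundary, $f$ is thus arbitrary. The same holds when $(f,h)$ ranges over any convex set of such pairs; the theorem of Carlotto and Li corresponds to three particular sets. In all dimensions $n\geq3$ we obtain a homotopy-theoretic form of the Kazdan--Warner trichotomy. We then derive consequences for initial data sets in general relativity.
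\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected manifold of dimension $n\geq 3$ whose boundary may be empty, and $\met$ is its space of Riemannian metrics. The scalar curvature and the mean curvature of the boundary together define a map
\[
\kappa:\met\to\F:=C^\infty(X)\times C^\infty(\partial X),\qquad \kappa(g)=(R_g,H_g).
\]
A constraint on these two functions is a subset $S\subset\F$, and we are interested in the homotopy type of the space $\met_S:=\kappa^{-1}(S)$ of metrics that satisfy it.

Carlotto and Li \cite[Theorem 1.1]{CL} proved that, if $X$ is an orientable 3-manifold, each of the spaces $\met_{R>0,H>0}$, $\met_{R>0,H\geq0}$ and $\met_{R>0,H=0}$ is empty or contractible. The closed case is due to Bamler and Kleiner \cite[Theorem 1.1]{BK}. Chow and Li \cite{ChL} extended the latter to metrics invariant under a compact Lie group. B\"ar and Hanke \cite{BH} compared many boundary conditions, including that of prescribed mean curvature, and Antonelli, Frenck and Hanke \cite{AFH} treated spectral versions of positivity. In all these results the interior constraint is a strict inequality. They leave open, for instance, whether the metrics on the disc $D^3$ with $R=6$ and $H=0$, or with $R=0$ and $H=2$, form a connected space.

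We shall allow equations, and in fact arbitrary constraints, under one condition on signs. Regard $\varphi=(f,h)\in\F$ as a function on the disjoint union $X\sqcup\partial X$. Let $\uphi$ be the locally constant function whose value on each component is the minimum of $\varphi$ there, and set
\[
\F_+=\{\varphi:\uphi\geq0\},\qquad \F_-=\{\varphi:\uphi\leq0,\ \uphi\not\equiv0\}.
\]
The pairs in $\F_+\cup\F_-$ will be called \emph{unmixed}. Every pair $(f,0)$ is unmixed. So is every function if $\partial X=\emptyset$, and every pair $(0,h)$ if $\partial X$ is connected.

\begin{theorem}\label{thm:main}
Let $X$ be an orientable 3-manifold with $\met_{R>0,H>0}\neq\emptyset$, and let $S$ be any set of unmixed pairs. Then $\kappa:\met_S\to S$ is a Serre fibration with non-empty contractible fibres. It is a homotopy equivalence if $S\subset\F_+$ or if $S$ is an absolute neighbourhood retract. In particular, $\met_S$ is contractible whenever $S$ is non-empty and convex.
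\end{theorem}

The three spaces of \cite{CL} come from three convex subsets of $\F_+$. Other choices of $S$ show that $\met_{R=f,H=h}$ is contractible for all $f,h\geq0$, and that $\met_{R=f,H=0}$, $\met_{R\geq f,H=0}$ and $\met_{f\leq R\leq f',H=0}$ are contractible for all smooth functions $f\leq f'$. To our knowledge the result is new also for closed manifolds, where it says for example that the metrics on $S^3$ with $R=6$ form a contractible space, and so do the scalar-flat ones.

The proof takes the contractibility of $\met_{R>0,H>0}$ from \cite{CL,BK} as an input. The rest of the argument holds in every dimension and gives the following.

\begin{theorem}\label{thm:alldim}
Let $X$ have any dimension $n\geq3$.
\begin{enumerate}
\item Let $S\subset\F_+$. If $X$ carries a Ricci-flat metric with totally geodesic boundary, assume that $0\notin S$. Then $\met_S$ is homotopy equivalent over $S$ to $\met_{R>0,H>0}\times S$.
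\item If $(f,h)\in\F_-$, then $\met_{R=f,H=h}$ is non-empty and contractible.
\end{enumerate}
\end{theorem}

For closed manifolds, Kazdan and Warner \cite{KW} studied which level sets of the scalar curvature are non-empty; see \cite{CV,Xu} for manifolds with boundary. On a closed manifold, Theorem \ref{thm:alldim} identifies the homotopy type of every level set, apart from the zero level when Ricci-flat metrics exist. The case $R=-1$ is a theorem of Lohkamp \cite{Loh92}. It relies on the uniqueness of such a metric in its conformal class, which fails for positive curvature.

These results rest on four statements. The first is the analytic core of the paper: the curvature of any metric can be lowered by exactly a prescribed amount, continuously in all the data. Write $\F_{>0}$ for the set of positive pairs and $I=[0,1]$.

\begin{theorem}\label{thm:lower}
There is a continuous map $\Phi:\met\times\F_{>0}\times I\to\met$ such that
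\[
\Phi(g,b,0)=g,\qquad \kappa(\Phi(g,b,t))=\kappa(g)-tb.
\]
\end{theorem}

Lohkamp \cite{Loh99} discovered that scalar curvature can be lowered by a prescribed amount up to a small error, and Aliouane, Rifford and Theilli\`ere \cite{ART} reproved this using corrugations. The work closest to Theorem \ref{thm:lower} is that of Wan \cite{Wan}. For a single metric on a closed manifold and a constant target curvature, he removes the error by a conformal change; in the positive case he first rescales so that the linearised conformal equation has no kernel. We also combine a corrugation with a conformal change. In families, however, the kernel cannot be avoided, and we compensate for it by making the amplitude of the corrugation an unknown. Moreover, we need continuity in the smooth topology at $t=0$ even at metrics such as the round sphere, where $D\kappa$ is not surjective and the implicit function theorem used by Fischer and Marsden \cite{FM} does not apply. We obtain it by letting the frequency diverge more slowly than any power of $1/t$.

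Raising the curvature is not always possible. Call $g$ \emph{rigid} if no symmetric 2-tensor $\dot g$ satisfies $D\kappa_g(\dot g)>0$, and call $\varphi\in\F$ \emph{exceptional} if $\varphi=\kappa(g)$ for a rigid $g$. By Lemma \ref{lem:rigid}, the only unmixed pair that can be exceptional is $0$, and this requires a Ricci-flat metric with totally geodesic boundary. Away from exceptional pairs, equations can be traded for strict inequalities.

\begin{theorem}\label{thm:reduction}
If $S\subset\F$ contains no exceptional pair, then $\met_S$ is homotopy equivalent over $S$ to $\E_S:=\{(g,\varphi)\in\met\times S:\kappa(g)>\varphi\}$.
\end{theorem}

The third statement concerns local structure. The terminology is recalled in Section \ref{sec:ANR}.

\begin{theorem}\label{thm:ANR}
If $S\subset\F$ contains no exceptional pair, then $\kappa:\met_S\to S$ is a microfibration. If in addition $S$ is an absolute neighbourhood retract, then so is $\met_S$.
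\end{theorem}

The last one deals with the open sets $\met_{>\varphi}:=\{g:\kappa(g)>\varphi\}$.

\begin{theorem}\label{thm:minima}
For every $\varphi\in\F$ the inclusion $\met_{>\varphi}\subset\met_{>\uphi}$ is a homotopy equivalence. If $\varphi\in\F_-$, these spaces are non-empty and contractible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:alldim}]
By Lemma \ref{lem:rigid} no exceptional pair is involved, so Theorem \ref{thm:reduction} applies. Part (2) then follows from Theorem \ref{thm:minima}. In part (1) we have $\E_S\subset\met_{>0}\times S$. Since
\begin{equation}\label{eq:scale}
\kappa(\tau^{-2}g)=(\tau^2R_g,\tau H_g),
\end{equation}
the maps $(g,\varphi)\mapsto(\tau^{-2}g,\varphi)$ with $\tau\geq1$ preserve both spaces. Increasing $\tau$ from $1$ to $1+\max(\varphi/\kappa(g))$ moves the larger space into the smaller one. Hence the inclusion is a homotopy equivalence over $S$.
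\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The double of $X$, or $X$ itself if it is closed, carries a metric of positive scalar curvature \cite[Theorem 5.7]{GL}. It is therefore not finitely covered by $T^3$ \cite{SY}, and so it carries no flat metric. Thus $X$ has no Ricci-flat metric with totally geodesic boundary, and $S$ contains no exceptional pair.

By \cite{CL,BK} the space $\met_{R>0,H>0}$ is contractible. Theorem \ref{thm:alldim} then shows that all fibres of $\kappa:\met_S\to S$ are non-empty and contractible, and that this map is a homotopy equivalence when $S\subset\F_+$. A microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Weiss}. By Theorem \ref{thm:ANR}, $\kappa:\met_S\to S$ is therefore a Serre fibration, and hence a weak homotopy equivalence. If $S$ is an absolute neighbourhood retract, as convex sets are, then so is $\met_S$, and $\kappa$ is a homotopy equivalence by \cite[Theorem 15]{Pal}.
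\end{proof}

\begin{remark}
For a mixed pair that is not exceptional, Theorems \ref{thm:reduction} and \ref{thm:minima} still show that the homotopy type of the level set depends only on the minima. We do not determine it in that case.
\end{remark}

Prescribing the scalar curvature amounts to solving the Einstein constraint equations for time-symmetric data with given sources. Section \ref{sec:GR} records what our results say about such data and about umbilic vacuum data.

\medskip
\noindent\textbf{Notation and conventions.}
Spaces of smooth objects carry the smooth topology. It is metrised by
\[
\|z\|_*=\sum_{k\geq1}2^{-k}\min\{1,\|z\|_{C^k}\},
\]
where function norms refer to a fixed background metric. The mean curvature is taken with respect to the outward unit normal $\nu$, and equals $n-1$ for the unit ball of $\R^n$. If $\partial X\neq\emptyset$, we fix a smooth $\varrho\geq0$ on $X$ that vanishes exactly on $\partial X$ and has $d\varrho\neq0$ there.

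Products and inequalities in $\F$ are pointwise on $X\sqcup\partial X$, and a function $u$ on $X$ stands for the pair $(u,u|_{\partial X})$. Put
\[
c=\tfrac{4(n-1)}{n-2},\qquad \alpha=\big(\tfrac{n+2}{n-2},\tfrac{n}{n-2}\big)\in\F,\qquad P_gu=\big(-c\Delta_gu,\tfrac c2\partial_\nu u\big).
\]
The conformal transformation laws then read
\begin{equation}\label{eq:conf}
\kappa(u^{4/(n-2)}g)=u^{-\alpha}\big(P_gu+\kappa(g)u\big),
\end{equation}
and their linearisation at $u=1$ is $J_g=P_g-(\alpha-1)\kappa(g)$. We set
\[
\langle(f,h),\zeta\rangle=\int_Xf\zeta\,dv_g+2\int_{\partial X}h\zeta\,d\sigma_g,
\quad\text{so that}\quad
\langle P_gu,\zeta\rangle=c\int_Xg(\nabla u,\nabla\zeta)\,dv_g.
\]

Fix $p>n$. Let $W=W^{1,p}(X)\subset C^0(X)$, and let $W^-$ be the dual of $W^{1,p/(p-1)}(X)$. The pairing above maps $L^p(X\sqcup\partial X)$ boundedly into $W^-$, and multiplication $W\times W^-\to W^-$ is bounded by the Sobolev inequality. By the $L^p$ theory of the Robin problem, $P_g+1:W\to W^-$ is an isomorphism.

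We often use the following \emph{choice principle}, an immediate consequence of partitions of unity. Let $y$ range over a metrisable space, and suppose that a condition on $(y,\mu)$ holds for all large $\mu\in\R$, locally uniformly in $y$. Then there is a continuous function $\mu_0$ such that the condition holds whenever $\mu\geq\mu_0(y)$. The same applies to conditions that hold for all small positive values of a parameter.

\section{Raising the curvature: from equations to strict inequalities}\label{sec:raise}

In this section and the next we assume Theorem \ref{thm:lower}, which is proved in Section \ref{sec:lower}. We first examine rigid metrics. They turn out to be static with a positive potential, and the consequences of this that we need are well known (cf.\ \cite{FM,Sheng}).

\begin{lemma}\label{lem:rigid}
If $g$ is rigid, then $\kappa(g)$ is locally constant. If moreover $\kappa(g)$ is unmixed, then $g$ is Ricci-flat with totally geodesic boundary.
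\end{lemma}

\begin{proof}
Minimise $\langle J_gv,v\rangle$ among $v\in H^1(X)$ with $\langle v,v\rangle=1$. By elliptic regularity, the strong maximum principle and the Hopf lemma, the minimiser $V$ is smooth, unique up to sign, and may be taken positive on all of $X$. It satisfies $J_gV=\mu V$ in $\F$ for some $\mu\in\R$. If $\mu\neq0$, then $J_g(\mu V)>0$, contradicting rigidity. So $\mu=0$, and by the Fredholm alternative the image of $J_g$ is the hyperplane $\{\varphi:\langle\varphi,V\rangle=0\}$. The image of $D\kappa_g$ contains this hyperplane and is not all of $\F$. Hence
\begin{equation}\label{eq:static}
\langle D\kappa_g(\dot g),V\rangle=0\quad\text{for all }\dot g.
\end{equation}
Taking $\dot g=\mathcal L_Zg$ with $Z$ tangent to $\partial X$ gives $\langle(ZR_g,ZH_g),V\rangle=0$. Fields supported in the interior show that $R_g$ is constant. An extension of the gradient of $H_g$ then shows that $H_g$ is locally constant.

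If $\kappa(g)$ is unmixed, it now follows that it does not take both signs. Since $\alpha>1$ and $\langle(\alpha-1)\kappa(g),V\rangle=-\langle J_g1,V\rangle=0$, we get $\kappa(g)=0$. Then $V$ is constant. By the first variation formula for $\int_XR+2\int_{\partial X}H$, equation \eqref{eq:static} becomes
\[
\int_Xg(\Ric_g,\dot g)\,dv_g+\int_{\partial X}g(\mathrm{II}_g,\dot g|_{T\partial X})\,d\sigma_g=0\quad\text{for all }\dot g.
\]
Thus $\Ric_g$ and the second fundamental form $\mathrm{II}_g$ vanish.
\end{proof}

Let $\met^\circ\subset\met$ be the open set of metrics that are not rigid.

\begin{lemma}\label{lem:raise}
There are continuous maps $\Psi:\met\times I\to\met$ and $e:\met^\circ\times I\to\F_{>0}$ such that $\Psi(g,t)=g$ if $t=0$ or $g$ is rigid, and
\[
\kappa(\Psi(g,t))=\kappa(g)+t\,e(g,t)\quad\text{for }g\in\met^\circ.
\]
\end{lemma}

\begin{proof}
The condition $D\kappa_g(\dot g)>0$ is open in $g$ and convex in $\dot g$. A partition of unity therefore gives a continuous map $g\mapsto\dot g$ on $\met^\circ$ that satisfies it. By the choice principle, after multiplying $\dot g$ by a small positive continuous function of $g$, we may assume the following: $g+t\dot g$ is a metric with $D\kappa_{g+t\dot g}(\dot g)>0$ for all $t\in I$, and $\|\dot g\|_*$ is at most the distance from $g$ to $\met\setminus\met^\circ$. Then $\dot g$ extends continuously by zero to $\met$. Set $\Psi(g,t)=g+t\dot g$ and $e(g,t)=\int_0^1D\kappa_{g+\tau t\dot g}(\dot g)\,d\tau$.
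\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Since $\met_S\subset\met^\circ$, we have two maps over $S$:
\begin{align*}
&F:\met_S\to\E_S, &&F(g)=(\Psi(g,1),\kappa(g)),\\
&G:\E_S\to\met_S, &&G(g,\varphi)=\Phi(g,\kappa(g)-\varphi,1).
\end{align*}
For $g\in\met_S$ and $t\in I$, the metric $\Phi(\Psi(g,t),e(g,t),t)$ has curvature $\kappa(g)$. This gives a homotopy over $S$ from the identity to $G\circ F$.

For $(g,\varphi)\in\E_S$, put $g_t=\Phi(g,\kappa(g)-\varphi,t)$. If $t<1$, then $\kappa(\Psi(g_t,t))\geq\kappa(g_t)>\varphi$. Also $\kappa(\Psi(g_1,1))>\kappa(g_1)=\varphi$, because $g_1$ is not rigid. So $(\Psi(g_t,t),\varphi)$ is a homotopy over $S$ from the identity to $F\circ G$.
\end{proof}

\section{Local sections and the ANR property}\label{sec:ANR}

A metrisable space is an \emph{absolute neighbourhood retract} (ANR) if, whenever it is embedded as a closed subset of a metric space, it is a retract of some neighbourhood. Convex subsets of Fr\'echet spaces are ANRs, and so are open subsets, finite products and retracts of ANRs. A weak homotopy equivalence between ANRs is a homotopy equivalence. We refer to \cite{Pal} and \cite[Section 3]{CL}.

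A map $E\to B$ is a \emph{microfibration} if, for every homotopy $D^k\times I\to B$, every lift over $D^k\times\{0\}$ extends to a lift over $D^k\times[0,\eps]$ for some $\eps>0$.

The next statement replaces the implicit function theorem. It shows in particular that $\kappa$ is an open map on $\met^\circ$, whether or not its differential is surjective.

\begin{proposition}\label{prop:section}
There are an open neighbourhood $\mathscr U\subset\met^\circ\times\F$ of the graph of $\kappa|_{\met^\circ}$ and a continuous map $\Theta:\mathscr U\to\met$ with $\kappa(\Theta(g,\varphi))=\varphi$ and $\Theta(g,\kappa(g))=g$.
\end{proposition}

\begin{proof}
Given $(g,\varphi)\in\met^\circ\times\F$, put
\[
z=\kappa(g)-\varphi,\qquad t=\|z\|_*^{1/2}\in I,\qquad b=e(g,t)+z/t,
\]
where $z/t:=0$ if $z=0$. If $\|z\|_*<2^{-k}$, then $\|z/t\|_{C^k}\leq2^kt$. Hence $b\in\F$ depends continuously on $(g,\varphi)$. The set $\mathscr U=\{b>0\}$ is therefore open, and it contains the graph. On it define $\Theta(g,\varphi)=\Phi(\Psi(g,t),b,t)$. This metric has curvature $\kappa(g)+te(g,t)-tb=\varphi$, and it equals $g$ when $z=0$.
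\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ANR}]
Let $(\varphi_{y,t})_{y\in D^k,t\in I}$ be a homotopy in $S$, and let $g_y$ be a continuous lift of $\varphi_{y,0}$. By compactness, $\Theta(g_y,\varphi_{y,t})$ is defined for all $y$ and all small $t$. It is the required lift.

If $S$ is an ANR, then so is $\mathscr U\cap(\met\times S)$, being open in $\met\times S$. The map $\Theta$ sends this set to $\met_S$ and is a left inverse of $g\mapsto(g,\kappa(g))$. So $\met_S$ is homeomorphic to a retract of an ANR.
\end{proof}

\section{Strict inequalities: reduction to the minima}\label{sec:minima}

We now prove Theorem \ref{thm:minima}. The idea of rearranging a function by diffeomorphisms and then correcting an error that is small in $L^p$ is due to Kazdan and Warner \cite{KW}. We need control along an entire isotopy. This is provided by the following lemma, proved in Appendix \ref{app:isotopy}. Measures on $X\sqcup\partial X$ refer to the background metric.

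\begin{lemma}\label{lem:isotopy}
Given $\varphi\in\F$ and $\eta,\eps>0$, there is a smooth isotopy $(F_t)_{t\in I}$ of diffeomorphisms of $X$, with $F_0=\mathrm{id}$, such that the set $\{\varphi\circ F_1>\uphi+\eta\}$ and each of the sets $\{\varphi\circ F_t>\varphi+\eta\}$ have measure less than $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:minima}, first assertion]
Both spaces are open in $\met$, hence ANRs. So it suffices to deform any map $y\mapsto g_y$ of pairs $(D^k,\partial D^k)\to(\met_{>\uphi},\met_{>\varphi})$, $k\geq0$, through such maps to one with values in $\met_{>\varphi}$. Choose $\eta>0$ with
\[
\kappa(g_y)>\uphi+3\eta\quad(y\in D^k),\qquad \kappa(g_y)>\varphi+3\eta\quad(y\in\partial D^k).
\]
Let $\beta:\R\to[0,\infty)$ be smooth, vanish on $(-\infty,-2\eta]$, and satisfy $\beta(x)\geq x+\eta$ for all $x$. Let $M$ be the maximum of $\beta(x)$ for $|x|\leq\|\varphi\|_{C^0}+\max_y\|\kappa(g_y)\|_{C^0}$.

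For $\theta\in\F$ with $0\leq\theta\leq M$, the smooth function $v=(P_{g_y}+1)^{-1}\theta$ satisfies $\|v\|_{C^0}\leq C\|\theta\|_{L^p}$, uniformly in $y$. When this bound is less than $1$, set $g_y[\theta]=(1+v)^{4/(n-2)}g_y$. By \eqref{eq:conf} its curvature is $(1+v)^{-\alpha}(\theta-v+(1+v)\kappa(g_y))$. Hence there is $\eps_0>0$ such that $g_y[\theta]$ is defined and
\begin{equation}\label{eq:fix}
\kappa(g_y[\theta])>\kappa(g_y)+\theta-\eta\qquad\text{whenever }0\leq\theta\leq M,\ \|\theta\|_{L^p}<\eps_0.
\end{equation}
This metric depends continuously on $(y,\theta)$, and $g_y[0]=g_y$.

Take $F_t$ from Lemma \ref{lem:isotopy} with $M\eps^{1/p}<\eps_0$, and put
\[
\theta_{y,t}=\beta\big(\varphi\circ F_t-\kappa(g_y)\big),\qquad K=(\partial D^k\times I)\cup(D^k\times\{1\}).
\]
If $(y,t)\in K$, then $\theta_{y,t}$ vanishes outside a set of measure less than $\eps$. So $K$ is disjoint from the closed set
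\[
K'=\{(y,t):\|\theta_{y,t}\|_{L^p}\geq\eps_0\}\cup\{(y,0):\min(\kappa(g_y)-\varphi)\leq2\eta\}.
\]
Let $\omega:D^k\times I\to I$ be continuous, equal to $1$ on $K$ and to $0$ on $K'$. The function $\omega(y,t)\theta_{y,t}$ always satisfies the hypotheses in \eqref{eq:fix}, and it vanishes for $t=0$. The metrics $g_{y,t}=g_y[\omega(y,t)\theta_{y,t}]$ thus satisfy $g_{y,0}=g_y$ and $\kappa(g_{y,t})>\uphi$. On $K$ they also satisfy $\kappa(g_{y,t})>\varphi\circ F_t$. Since $\uphi\circ F_t=\uphi$, the family $(F_t)_*g_{y,t}$ is the desired deformation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minima}, second assertion]
By the first assertion we may assume that $\varphi=(f,h)$ is locally constant, non-positive and not identically zero. Let $\mathscr Q\supset\met_{>\varphi}$ be the space of metrics with $\kappa(g)>0$ on the set $\{\varphi=0\}$. The rescalings \eqref{eq:scale} with $\tau\leq1$ preserve both spaces. Decreasing $\tau$ from $1$ to $(1+\max_{\{\varphi<0\}}|\kappa(g)/\varphi|)^{-1}$ moves $\mathscr Q$ into $\met_{>\varphi}$. So the inclusion $\met_{>\varphi}\subset\mathscr Q$ is a homotopy equivalence.

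Suppose that $f<0$. If $\partial X=\emptyset$, then $\mathscr Q=\met$ is convex. Otherwise $\mathscr Q$ is defined by requiring $H_g>0$ on some boundary components. For $\tau\geq0$, the metric $e^{-2\tau\varrho}g$ has mean curvature $H_g+(n-1)\tau|d\varrho|_g$. Increasing $\tau$ from $0$ to a large continuous function of $g$ preserves $\mathscr Q$ and moves $\met$ into it. So $\mathscr Q$ is non-empty and contractible.

Suppose instead that $f=0$, so that $h<0$ on some boundary component $\Sigma$. Compressing a collar of $\Sigma$ gives embeddings $j_t:X\to X$, equal to the identity outside the collar, with $j_0=\mathrm{id}$ and $j_1(X)\neq X$. Choose a smooth $f'\leq0$ that vanishes on $j_1(X)$ but not identically, and put $\varphi'=(f',h)$. By the first assertion and the previous case, $\met_{>\varphi'}$ is non-empty and contractible. Through the maps $j_t^*$, the inclusion $\met_{>\varphi}\subset\mathscr Q$ is homotopic to the composite
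\[
\met_{>\varphi}\subset\met_{>\varphi'}\xrightarrow{\ j_1^*\ }\mathscr Q .
\]
Thus $\mathscr Q\neq\emptyset$, and the homotopy equivalence $\met_{>\varphi}\to\mathscr Q$ is null-homotopic. Both spaces are therefore non-empty and contractible.
\end{proof}

\section{Construction of the lowering map}\label{sec:lower}

This section contains the proof of Theorem \ref{thm:lower}, which is independent of Sections \ref{sec:raise}--\ref{sec:minima}. Our corrugation is a circularly polarised transverse traceless wave, in the spirit of Nash's spirals. Since errors are measured in $W^-$, a single wave supported in the interior will suffice.

Let $U$ be the union of the open $n$-simplices of a smooth triangulation of $X$. It is an open set of full measure, disjoint from $\partial X$, with coordinates $x^1,\dots,x^n$ on each component. Given $g$, let $e^1,\dots,e^n$ be the orthonormal coframe obtained from $dx^1,\dots,dx^n$ by the Gram--Schmidt process. For $\vartheta\in\R/2\pi\mathbb Z$, set
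\[
T(\vartheta)=\frac{\sqrt2}{|dx^1|_g}\Big(\cos\vartheta\,(e^2\otimes e^2-e^3\otimes e^3)+\sin\vartheta\,(e^2\otimes e^3+e^3\otimes e^2)\Big).
\]
For $a\in C_c^\infty(U)$, $\lambda\geq1$ and $s\in(0,1]$, define
\begin{equation}\label{eq:wave}
w=\lambda^{-1}a\,T(\lambda x^1),\qquad \gamma=g(\exp(sw)\,\cdot,\cdot),
\end{equation}
where $w$ is viewed as an endomorphism by means of $g$. As $w$ is traceless and vanishes near $\partial X$, the metrics $\gamma$ and $g$ define the same pairing $\langle\cdot,\cdot\rangle$ and have the same mean curvature. The following computation is carried out in Appendix \ref{app:wave}.

\begin{lemma}\label{lem:wave}
Let $\ell=\dv_g\dv_gw-g(\Ric_g,w)$, and define $r$ and $Q$ by
\[
\kappa(\gamma)=\kappa(g)+s\ell-s^2a^2+s^2r,\qquad P_\gamma=P_g+sQ.
\]
Let $a$ range over a $C^1$-bounded set of functions supported in a fixed compact subset of $U$. Then $\ell\in W^-$, $r\in W^-$ and $Q\in\mathcal L(W,W^-)$ have norm at most $C/\lambda$, and they are Lipschitz functions of $a\in C^1$ with constant $C/\lambda$. Here $C$ is independent of $s$ and $\lambda$, and locally uniform in $g$.
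\end{lemma}

We shall take $s=\sqrt t$. The term $s\ell$ is then much larger than the desired change $tb$ when $t$ is small. Most of it can be absorbed by a conformal factor. The remaining finite-dimensional part will be absorbed by varying $a$, which is possible because that part decays faster than any power of $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $y=(g,b)\in Y:=\met\times\F_{>0}$, $b=(b_1,b_2)$ and $\varphi_s=\kappa(g)-s^2b$. Constants may depend on $y$, in a locally bounded way, and on choices already made. They never depend on $s$ or on later choices.

\medskip
\emph{First step: stabilising the linear operator.}
Fix smooth functions $\psi_1,\psi_2,\dots$, compactly supported in the interior, whose span is dense in $L^2(X)$. Let $\Xi$ be the Hilbert space of square-summable real sequences. For real $m\geq1$, put $m_j=\max\{m-j,0\}$ and define finite-rank operators by
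\[
\Pi\xi=\sum_jm_j\xi_j\psi_j\quad(\xi\in\Xi),\qquad \Pi^*v=\big(m_j\langle\psi_j,v\rangle\big)_j\in\Xi.
\]
We claim that, for given $g$, the form $B_m(v)=\langle J_gv,v\rangle+|\Pi^*v|^2$ is coercive on $H^1(X)$ for some $m$. The trace inequality gives
\begin{equation}\label{eq:garding}
\langle J_gv,v\rangle\geq C^{-1}\|v\|_{H^1}^2-C\|v\|_{L^2(X)}^2.
\end{equation}
Suppose that for each integer $m$ there is $v_m$ with $\|v_m\|_{L^2(X)}=1$ and $B_m(v_m)\leq1$. By \eqref{eq:garding}, both $\|v_m\|_{H^1}$ and $|\Pi^*v_m|$ are bounded. A subsequence then converges in $L^2$ to a non-zero function orthogonal to every $\psi_j$, which is impossible. So for some $m$ we have $B_m(v)\geq\|v\|_{L^2(X)}^2$ for all $v$. Together with \eqref{eq:garding} this proves the claim.

Coercivity persists when $g$ is perturbed or $m$ is increased. By the choice principle, we may fix a continuous $m=m(y)$ for which it always holds. Since $\varphi_s\leq\kappa(g)$, the symmetric operator
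\[
L=P_g-(\alpha-1)\varphi_s+\Pi\Pi^*:W\to W^-
\]
satisfies $\langle Lv,v\rangle\geq B_m(v)$, and so is injective. It is a compact perturbation of $P_g+1$, hence an isomorphism. Both $L$ and $L^{-1}$ are norm-continuous in $(y,s)\in Y\times I$. Fix a continuous $M=M(y)$ with $\|L^{-1}\|+\|\Pi^*L^{-1}\|\leq M$ for all $s$. By elliptic regularity, each $z_j=L^{-1}\psi_j$ is smooth, and each of its $C^k$ norms is bounded locally uniformly in $y$ and uniformly in $s$.

\medskip
\emph{Second step: a fixed point problem.}
Let $s>0$. Suppose we are given a smooth function $q\geq b_1$ on $X$, a cutoff $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, and $\lambda\geq1$. For $(v,\xi)\in W\times\Xi$ with $|v|\leq1/2$, put
\[
u=1+sv,\qquad a=\chi\Big(\sqrt q-\frac{\Pi\xi}{2\sqrt q}\Big),
\]
and let $\gamma$ be as in \eqref{eq:wave}. In view of \eqref{eq:conf}, we want to solve
\begin{equation}\label{eq:goal}
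P_\gamma u+\kappa(\gamma)u-\varphi_su^\alpha=0\quad\text{in }W^-.
\end{equation}
We have $\kappa(\gamma)=\varphi_s+s\ell+s^2(b-a^2+r)$ and, in $\F$,
\[
b-a^2=\Pi\xi-\frac{\chi^2(\Pi\xi)^2}{4q}+\big(b-(q,0)\big)+(1-\chi^2)\big((q,0)-\Pi\xi\big).
\]
After division by $s$, equation \eqref{eq:goal} therefore becomes
\begin{equation}\label{eq:goal2}
P_gv-(\alpha-1)\varphi_sv+s\Pi\xi+\ell+sN=0,
\end{equation}
where $N=N_1+N_2+N_3+N_4$ and
\begin{align*}
N_1&=sv\,\Pi\xi-\frac{\chi^2(\Pi\xi)^2}{4q}\,u-s^{-2}\varphi_s(u^\alpha-1-\alpha sv),\\
N_2&=\big(b-(q,0)\big)u,\\
N_3&=(1-\chi^2)\big((q,0)-\Pi\xi\big)u,\\
N_4&=Qv+\ell v+ru.
\end{align*}
Note that $\ell$, $r$ and $Q$ depend on $\xi$ through $a$. Define
\[
\mathcal T(v,\xi)=-\big(L^{-1}(\ell+sN),\ s^{-1}\Pi^*L^{-1}(\ell+sN)\big).
\]
A fixed point of $\mathcal T$ satisfies $\Pi^*v=s\xi$ and $Lv=-\ell-sN$. It therefore solves \eqref{eq:goal2}.

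For a map $G$ from the ball $\mathcal B_\delta=\{\|v\|_W+|\xi|\leq\delta\}$ to a Banach space, write $[G]=\delta^{-1}\sup\|G\|+\operatorname{Lip}G$. Measuring $\ell$ and the $N_i$ in $W^-$, we have
\begin{equation}\label{eq:five}
[\mathcal T]\leq M[N_1]+M[N_2]+M[N_3]+M\big([N_4]+[\ell]\big)+s^{-1}[\Pi^*L^{-1}\ell].
\end{equation}
We shall choose $\delta$, $q$, $\chi$ and $\lambda$, in this order, so that each of these five terms is at most $1/10$.

\medskip
\emph{Third step: the radius and the amplitude.}
We require $\delta\leq1$ to be so small that $|v|\leq1/2$ on $\mathcal B_\delta$. At each point, $N_1$ is a smooth function of the values of $v$ and $\Pi\xi$ that vanishes to second order at the origin. Its second derivatives are bounded independently of $s$, $\chi$ and $q$, because $q\geq\min b_1>0$. Hence $[N_1]\leq C\delta$. Fix a continuous $\delta=\delta(y)$ with $M[N_1]\leq1/10$.

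Next, $[N_2]\leq C\|b-(q,0)\|_{W^-}$. If $\partial X=\emptyset$, take $q=b_1$. Otherwise, use a fixed collar on which $d\varrho\neq0$, and a fixed cutoff, to extend $b_2$ to a function $\bar b_2\geq0$ supported in the collar. For $\mu\geq1$, set
\[
q=b_1+2\mu e^{-\mu\varrho}|\nabla\varrho|\,\bar b_2,\qquad Z=-2\bar b_2\,\nabla\varrho/|\nabla\varrho|.
\]
On $\partial X$ we have $Z=2b_2\nu$. The divergence theorem, applied to $e^{-\mu\varrho}\zeta Z$, gives
\[
\langle b-(q,0),\zeta\rangle=\int_Xe^{-\mu\varrho}\dv_g(\zeta Z)\,dv_g .
\]
So $\|b-(q,0)\|_{W^-}\leq C\|e^{-\mu\varrho}\|_{L^p(X)}$, which tends to $0$ as $\mu\to\infty$. Fix a continuous $\mu=\mu(y)$ with $M[N_2]\leq1/10$.

With $q$ fixed, $[N_3]\leq C\|1-\chi^2\|_{L^p(X)}$, since the boundary component of $N_3$ vanishes. Take an increasing sequence of cutoffs in $C_c^\infty(U)$ that converges to $1$ on $U$, and interpolate it linearly to a family indexed by $[1,\infty)$. As $U$ has full measure, the choice principle gives a member $\chi=\chi(y)$, depending continuously on $y$, with $M[N_3]\leq1/10$.

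\medskip
\emph{Fourth step: the frequency.}
Now $a$ is an affine function of $\xi$. Locally uniformly in $y$, it is supported in a compact subset of $U$, and it is bounded and Lipschitz on $\mathcal B_\delta$ as a map into each $C^k$. Lemma \ref{lem:wave} gives $[N_4]+[\ell]\leq C/\lambda$. Fix a continuous $\lambda_0(y)\geq1$ such that the fourth term in \eqref{eq:five} is at most $1/10$ whenever $\lambda\geq\lambda_0(y)$.

By the symmetry of $L$, the $j$-th entry of $\Pi^*L^{-1}\ell$ is
\[
m_j\langle\ell,z_j\rangle=m_j\int_Xg\big(w,\nabla^2z_j-z_j\Ric_g\big)\,dv_g .
\]
It vanishes for $j\geq m$. For $j<m$ it is a finite sum of coordinate integrals
\[
\lambda^{-1}\int\big(G_1\cos(\lambda x^1)+G_2\sin(\lambda x^1)\big)\,dx,
\]
where $G_1,G_2$ are smooth, compactly supported, affine in $\xi$ and independent of $\lambda$. Their derivatives are controlled by those of $g$, $a$ and $z_j$. Repeated integration by parts in $x^1$ gives
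\[
[\Pi^*L^{-1}\ell]\leq C_k(y)\,\lambda^{-k}\qquad(k=1,2,\dots),
\]
with $C_k$ independent of $s$. We may take each $C_k$ positive and continuous on $Y$. Define
\[
\lambda(y,s)=\lambda_0(y)+\min_{k\geq1}\Big(k+\big(10\,C_k(y)/s\big)^{1/k}\Big).
\]
Locally on $Y\times(0,1]$ only finitely many $k$ compete for the minimum, so $\lambda$ is continuous. A minimising $k$ shows that the fifth term in \eqref{eq:five} is at most $1/10$. On the other hand, the competitor $k=2i$ gives $\lambda\leq Cs^{-1/(2i)}$. Hence, for each integer $i\geq1$,
\begin{equation}\label{eq:slow}
s\,\lambda(y,s)^i\to0\quad\text{as }s\to0,\text{ locally uniformly in }y.
\end{equation}

\medskip
\emph{Fifth step: continuity and conclusion.}
We now have $[\mathcal T]\leq1/2$, so $\mathcal T$ maps $\mathcal B_\delta$ into itself and has Lipschitz constant at most $1/2$. After $\mathcal B_{\delta(y)}$ is rescaled to the unit ball, the value of $\mathcal T$ at each point depends continuously on $(y,s)\in Y\times(0,1]$. The unique fixed point $(v,\xi)$ therefore depends continuously on $(y,s)$, and so do $u\in W$ and $\gamma\in\met$.

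For $s=0$, set $u=1$ and $\gamma=g$. We have $\|u-1\|_W\leq s$ and $\|sw\|_{C^i}\leq Cs\lambda^i$. By \eqref{eq:slow}, the map $(y,s)\mapsto(u,\gamma)\in W\times\met$ is continuous on all of $Y\times I$. It satisfies $u\geq1/2$ and \eqref{eq:goal}, that is,
\[
(P_\gamma+1)u=u-\kappa(\gamma)u+\varphi_su^\alpha .
\]
Consider a convergent sequence in $Y\times I$. If $u$ is bounded in $W^{k,p}(X)$ along it, for some $k\geq1$, then the right-hand side is bounded in $W^{k,p}(X)\times W^{k-1/p,p}(\partial X)$. Elliptic regularity then bounds $u$ in $W^{k+1,p}(X)$. By induction, $u$ is smooth and bounded in every $W^{k,p}$. Since it converges in $W$, it converges smoothly. Thus
\[
\Phi(g,b,t)=u^{4/(n-2)}\gamma,\qquad s=\sqrt t,
\]
is a continuous map into $\met$. It equals $g$ at $t=0$, and by \eqref{eq:conf} its curvature is $\varphi_s=\kappa(g)-tb$.
\end{proof}

\section{Consequences for the Einstein constraint equations}\label{sec:GR}

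An initial data set $(g,K)$ with cosmological constant $\Lambda$, energy density $\mu$ and vanishing momentum density is a solution of
\[
R_g+(\operatorname{tr}_gK)^2-|K|_g^2=2\Lambda+2\mu,\qquad \dv_g\big(K-(\operatorname{tr}_gK)g\big)=0.
\]
For time-symmetric data, that is $K=0$, this reduces to $R_g=2\Lambda+2\mu$. The boundary is then marginally trapped exactly when $H_g=0$. Theorem \ref{thm:main} gives the following at once.

\begin{corollary}
Let $X$ be as in Theorem \ref{thm:main} and let $\Lambda\in\R$. The time-symmetric data on $X$ with marginally trapped boundary, whose energy density lies in a given non-empty convex subset of $C^\infty(X)$, form a non-empty contractible space. This applies to vacuum data, to data with any prescribed density, and to data satisfying the dominant energy condition $\mu\geq0$.
\end{corollary}

On closed manifolds, Gl\"ockle \cite{Glo} mapped the suspension of $\met_{R>0}$ into the space of data satisfying the strict dominant energy condition, using data of the form $(g,\tau g)$. Gicquaud and Gl\"ockle \cite{GG} then used the conformal method, with a non-zero transverse traceless tensor, to represent the resulting homotopy classes by vacuum data. The suspension is in fact the exact homotopy type of the space of umbilic vacuum data.

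\begin{corollary}
Let $X$ be closed, of dimension $n\geq3$, and without Ricci-flat metrics. The vacuum data $(g,\tau g)$ with $\tau\in\R$ and $\Lambda=0$ form a space homotopy equivalent to the unreduced suspension of $\met_{R>0}$ (two points, if $\met_{R>0}=\emptyset$).
\end{corollary}

\begin{proof}
The space in question is $\{(g,\tau):R_g=-n(n-1)\tau^2\}$. Apply Theorem \ref{thm:reduction} to the set of non-positive constants, and pull back along $\tau\mapsto-n(n-1)\tau^2$. This gives a homotopy equivalence with $\mathscr O=\{(g,\tau):R_g>-n(n-1)\tau^2\}$. The open sets
\[
\mathscr O_\pm=\{(g,\tau)\in\mathscr O:\pm\tau>0\text{ or }R_g>0\}
\]
cover $\mathscr O$ and intersect in $\met_{R>0}\times\R$. The slice of $\mathscr O_\pm$ over any $g\in\met$ is an interval containing $\pm(1+\max|R_g|)$, so $\mathscr O_\pm$ is contractible. Being metrisable, $\mathscr O$ is homotopy equivalent to the homotopy pushout of this cover, and hence to the suspension.
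\end{proof}

\appendix

\section{Rearranging a function by an isotopy}\label{app:isotopy}

\begin{proof}[Proof of Lemma \ref{lem:isotopy}]
Let $\Omega$ be a connected manifold without boundary, of dimension at least two, with a finite smooth measure. Let $G\subset\Omega$ be open and non-empty. We first construct a compactly supported isotopy $F_t$ of $\Omega$, starting at the identity, with the following property. For each $t$, all $x$ outside a set of measure less than $\eps$ satisfy $F_t(x)=x$ or $F_t(x)\in G$, and for $t=1$ they satisfy $F_1(x)\in G$.

We may assume that $\overline G$ has measure less than $\eps/4$. By Vitali's covering theorem, there are disjoint closed coordinate discs $B_1,\dots,B_k\subset\Omega\setminus\overline G$, each of measure less than $\eps/2$, whose union has complement of measure less than $\eps/2$ in $\Omega$. Choose disjoint non-empty open sets $G_1,\dots,G_k\subset G$. We move the discs one at a time. At the $j$-th stage, the complement of the current positions of the other discs is connected, and it contains $B_j$ and $G_j$. A compactly supported isotopy of this complement carries $B_j$ into $G_j$. Concatenate these isotopies. At each moment all discs but one are either fixed pointwise or contained in $G$, and at the end they all lie in $G$. This is the required property.

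Apply this construction to the interior of $X$ and to each boundary component, with $G=\{\varphi<\uphi+\eta\}$. Extend the boundary isotopies to a collar that has measure less than $\eps$ and is disjoint from the support of the interior isotopy. Together they form an isotopy of $X$. If $F_t(x)\in G$, then $\varphi(F_t(x))<\uphi(x)+\eta\leq\varphi(x)+\eta$. So the sets in the statement have measure less than $(2+\#\pi_0(\partial X))\eps$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\section{The scalar curvature of a corrugated metric}\label{app:wave}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
Let $\nabla$ be the connection of $g$, and let $\Gamma=\nabla^\gamma-\nabla$. Indices refer to a $g$-orthonormal frame, and $\gamma^{ij}$ is the inverse of $\gamma$. The two volume forms agree, so $\Gamma^k_{ki}=0$ and
\[
(\Ric_\gamma)_{ij}=(\Ric_g)_{ij}+\nabla_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}.
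\]
From $\nabla_k\gamma^{ij}=-\Gamma^i_{kl}\gamma^{lj}-\Gamma^j_{kl}\gamma^{il}$ we obtain
\[
\gamma^{ij}\Gamma^k_{ij}=-\nabla_i\gamma^{ik},\qquad -(\nabla_k\gamma^{ij})\Gamma^k_{ij}=2\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
Taking the trace of $\Ric_\gamma$ with respect to $\gamma$ therefore gives
\begin{equation}\label{eq:scal}
R_\gamma=\gamma^{ij}(\Ric_g)_{ij}-\nabla_k\nabla_i\gamma^{ik}+\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\end{equation}

In this proof, $O(\lambda^{-1})$ denotes a tensor field of the form
\[
\lambda^{-1}G\big(x,\lambda x^1,s,\lambda^{-1},a(x),\nabla a(x)\big).
\]
Here $G$ is smooth up to $s=0$ and $\lambda^{-1}=0$, is periodic in its second argument, vanishes when $(a,\nabla a)=0$, and depends continuously on $g$. Such a field is compactly supported in $U$, and it satisfies the size and Lipschitz bounds of the lemma in $C^0$. Hence a function of this form, and the divergence of a vector field of this form, satisfy them in $W^-$.

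Write $\omega=dx^1$ and $T'=(\partial_\vartheta T)(\lambda x^1)$. Then $\omega_iT'_{ij}=0$ and $|\omega|^2|T'|^2=4$. We have
\[
w=O(\lambda^{-1}),\qquad \nabla_kw_{ij}=a\,\omega_kT'_{ij}+O(\lambda^{-1}).
\]
So $\dv_gw=O(\lambda^{-1})$, which proves the assertion about $\ell$. Expanding the exponential gives $\gamma^{ij}=g^{ij}-sw^{ij}+s^2E^{ij}$, where $E$ is at least quadratic in $w$. Thus $E$ and $\nabla E$ are $O(\lambda^{-1})$. The assertion about $Q$ follows, since
\[
\langle Qv,\zeta\rangle=c\int_X(sE-w)^{ij}\,\nabla_iv\,\nabla_j\zeta\,dv_g .
\]
Likewise $s^{-1}\nabla\gamma=\nabla w+O(\lambda^{-1})$, whence
\[
s^{-1}\Gamma^k_{ij}=\tfrac a2\big(\omega_iT'_{jk}+\omega_jT'_{ik}-\omega_kT'_{ij}\big)+O(\lambda^{-1}).
\]
The three terms in parentheses are mutually orthogonal, and each has squared norm $4$. Consequently
\begin{align*}
s^{-2}\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk}
&=\frac{a^2}{4}\sum_{i,k,l}\Big((\omega_iT'_{kl})^2-(\omega_lT'_{ik}-\omega_kT'_{il})^2\Big)+O(\lambda^{-1})\\
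&=-a^2+O(\lambda^{-1}).
\end{align*}
Substituting into \eqref{eq:scal} gives $r=-\dv_g(\dv_gE)+O(\lambda^{-1})$. This proves the assertion about $r$.
\end{proof}

\end{document}
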